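\documentclass[manuscript]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Generation of entangled atoms in a lossy cavity with unknown couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a scheme that heralds a Bell state of two three-level atoms in a
cavity, or any Dicke state of $N$ such atoms, when the atom-cavity couplings
are unequal and unknown. Spontaneous emission and mirror absorption are
included. The infidelity $\epsilon$ can be made arbitrarily small at any
cooperativity. If every atom has cooperativity at least $C\ge1$ and the
external optics is lossless, the state with $k$ excitations is obtained with
probability $e^{-O(\sqrt{k/C})}\epsilon^{O(1/C)}$, uniformly in $N$. For equal
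couplings the fidelity is unity, and the success probability is exactly the
largest possible for undriven atoms and photons that are sent one at a time
and all recovered.
\end{abstract}

\maketitle

Entangled states of atoms are the working resource of quantum networks and of
measurements beyond the standard quantum limit\cite{rev}. An optical cavity is
a natural place to make them, because a photon leaving the cavity need not
reveal which atom scattered it. This observation underlies many proposals for
Bell states\cite{plenio,hl,sm} and Dicke states\cite{dk,chen,nagib,ramette},
and it has been put to use in the laboratory\cite{welte}. Such schemes are
limited by photon loss and by unequal coupling of the atoms to the field.
Unequal coupling is the harder problem, since it distorts the state even when
every photon is detected.

In this paper we remove the second limitation and determine the cost of the
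first. We start from the scheme of Hong and Lee\cite{hl}, in which a
left-circularly polarized photon enters a cavity holding two $\Lambda$-type
atoms. A right-circular photon at the output heralds a Bell state, and a
left-circular one is fed back. Success becomes certain if the couplings are
equal, the atoms do not emit spontaneously and the mirrors do not absorb. Our
scheme makes none of these three assumptions, and it applies to any number of
atoms. For the half-excited Dicke state of $N$ atoms with cooperativity
$C\ge N$, it reaches an infidelity $e^{-C}$ with a probability bounded away
from zero. The best earlier result known to us has an exponent of order $C/N$
and assumes equal couplings\cite{ramette}.

Our system consists of $N\ge2$ atoms, each with degenerate ground states
$\ket{L}$, $\ket{R}$ and an excited state $\ket{e}$, and of two resonant cavity
modes $c_L$, $c_R$ of opposite circular polarization. No laser acts on the
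atoms during a run. With $\hbar=1$, the interaction is
\begin{equation}\label{H}
H_I=i\sum_{i=1}^N\left(g_iV_i-g_i^*V_i^\dag\right),\qquad
V_i=c_L\ket{e}_{ii}\bra{L}-c_R\ket{e}_{ii}\bra{R}.
\end{equation}
The two transitions of one atom have equal strength (the sign of $c_R$ is a
convention), but $g_i$ varies from atom to atom. The state $\ket{e}$ decays
into free space at rate $\gamma$, with any branching ratios. The mirrors absorb
or scatter photons at rate $\kappa_0$. The output coupling of mode $\lambda$ is
$x_\lambda\kappa_0$, and we take $x_L$ and $x_R$ to be adjustable, as they are
with a compound output mirror. The figure of merit of atom $i$ is then its
internal cooperativity\cite{goto} $C_i=4|g_i|^2/\kappa_0\gamma$. The
experimenter is assumed to know only two numbers $C\ge C_{\min}>0$ such that
\begin{equation}\label{known}
C_i\ge C_{\min}\quad\mbox{for all }i,\qquad
\frac1N\sum_{i=1}^N\frac1{C_i}\le\frac1C .
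\end{equation}
The choice $C=C_{\min}$ is always allowed. The target is the Dicke state
$\ket{D_k}$, the equal superposition of all configurations with $k$ atoms in
$\ket{R}$ and the rest in $\ket{L}$. The Bell state of Ref.\cite{hl} is the
case $N=2$, $k=1$. Since the roles of $L$ and $R$ can be exchanged, we take
$1\le k\le(N+1)/2$.

The scheme runs as follows. All atoms start in $\ket{L}$, and $k$ long resonant
$L$ photons are sent in one after another. For each of them the output
couplings are impedance matched, so that the photon most likely flips one atom
and returns as an $R$ photon. Each of the first $k-1$ photons is then detected.
The last photon is converted only in part. It next makes $m$ passes through the
same cavity, now used as a filter, before its polarization is measured. An $R$
click announces success, and an $L$ photon is fed back. Any other outcome ends
the run. To state what this achieves, we define
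\begin{equation}\label{aj}
u_j=\sqrt{\frac1C\left(\frac1j+\frac1{N+1-j}\right)},\qquad
a_j=\frac{e^{-u_j/2-u_j^2/4}}{1+u_j/2},\qquad Q=\prod_{j=1}^ka_j^2 .
\end{equation}
We shall prove that for every $0<\epsilon<1$ there are settings, depending only
on $N$, $k$, $C$, $C_{\min}$ and $\epsilon$, for which the fidelity $F$ and the
success probability $P$ obey
\begin{equation}\label{main}
F\ge1-\epsilon,\qquad
P\ge(1-\sqrt\epsilon)^2\,Q\left(\frac{\epsilon Q}{24}\right)^{3/C_{\min}},
\end{equation}
and that
\begin{equation}\label{Qbound}
Q\ge\exp\left(-\pi\sqrt{\frac{2k}{C}}-\frac{1+\ln k}{C}\right).
\end{equation}

The mechanism is easiest to see in a closed cavity containing one photon. We
write $\ket{\sigma;\lambda}$ for the state in which the atoms of the set
$\sigma$ are in $\ket{R}$, the others are in $\ket{L}$, and the photon has
polarization $\lambda$. The $j$th photon explores the states $\ket{\sigma;L}$
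with $|\sigma|=j-1$ and $\ket{\sigma;R}$ with $|\sigma|=j$. These make up the
fractions
\begin{equation}
p_j=\frac{j}{N+1},\qquad q_j=1-p_j
\end{equation}
of a sector of $\binom{N+1}{j}$ states. For $i\notin\sigma$ we call the pair
$\ket{\sigma;L}$, $\ket{\sigma\cup\{i\};R}$ a link of atom $i$. The operator
$W=\sum_iC_iV_i^\dag V_i$ has the quadratic form
\begin{equation}\label{form}
\bra{f}W\ket{f}=\sum_{\rm links}C_i
\left|f(\sigma;L)-f(\sigma\cup\{i\};R)\right|^2 .
\end{equation}
The state with all amplitudes equal,
\begin{equation}
\ket{d_j}=\sqrt{p_j}\,\ket{D_{j-1};L}+\sqrt{q_j}\,\ket{D_j;R},
\end{equation}
is therefore dark, whatever the couplings are. It is also separated from the
other states by a gap that does not close with $N$. To see this, regard an atom
in $\ket{R}$ and an $L$ photon as spins up, and the opposite states as spins
down. Then $1-V_i^\dag V_i$ exchanges the spins of atom $i$ and the photon, so
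that $\sum_iV_i^\dag V_i=N/2-2\,{\bf J}\cdot{\bf s}$, with ${\bf J}$ the total
atomic spin and ${\bf s}$ the photon spin. Its eigenvalues are the integers
$N/2-J$ and $N/2+J+1$, for total spin $J+\frac12$ and $J-\frac12$. They vanish
only on the totally symmetric states. If $\Pi$ is the projector on these
states, which is $\ketbra{d_j}{d_j}$ in sector $j$, we have
\begin{equation}\label{gap}
W\Pi=0,\qquad W\ge C_{\min}(1-\Pi).
\end{equation}

We turn to the open system. A photon absorbed by a mirror or emitted
spontaneously produces no click, so only the evolution without these events is
needed. Let $f$ be the amplitude with the photon in the cavity, $\xi_i$ the
amplitude with atom $i$ excited, and $X$ the operator that multiplies
polarization $\lambda$ by $x_\lambda$. The input-output equations are
\begin{equation}\label{io}
\begin{split}
\dot f&=-\frac{\kappa_0}{2}(1+X)f-\sum_ig_i^*V_i^\dag\xi_i
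+\sqrt{\kappa_0X}\,f_{\rm in},\\
\dot\xi_i&=-\frac\gamma2\xi_i+g_iV_if,\qquad
f_{\rm out}=\sqrt{\kappa_0X}\,f-f_{\rm in}.
\end{split}
\end{equation}
In the limit of a long resonant pulse the time derivatives drop out, and
$f_{\rm out}=Sf_{\rm in}$ with
\begin{equation}\label{S}
S=2\sqrt X\,(1+X+W)^{-1}\sqrt X-1 .
\end{equation}
The conversion of the $j$th photon acts on the atoms as
$K_j=\bra{R}S\ket{L}$, and $\|K_j\|\le1$.

If all $C_i$ equal $C$, the problem is two dimensional. Put $n=N+1-j$. In the
basis $\ket{D_{j-1};L}$, $\ket{D_j;R}$ the matrix $W/C$ has diagonal elements
$n$, $j$ and off-diagonal elements $-\sqrt{nj}$. Define $\theta_j(C)>0$ by
\begin{equation}\label{theta}
\cosh^2\theta_j=\left(1+\frac1{jC}\right)\left(1+\frac1{nC}\right),
\end{equation}
and choose $x_L=(1+nC)\tanh\theta_j$, $x_R=(1+jC)\tanh\theta_j$. Then
Eq.(\ref{S}) gives
\begin{equation}
K_j\ket{D_{j-1}}=\frac{2\sinh\theta_j}{e^{2\theta_j}-1}\ket{D_j}
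=e^{-\theta_j}\ket{D_j}.
\end{equation}
In this case $k$ reflections, with no filter and no feedback, yield
\begin{equation}\label{equal}
F=1,\qquad P=\exp\Big[-2\sum_{j=1}^k\theta_j(C)\Big].
\end{equation}
This is a many-atom form of the impedance-matched Raman scattering known for
one atom\cite{sprint}.

With unequal couplings each $K_j$ leads out of the symmetric subspace, and the
distortions made by successive photons add up. We control them by following a
geometric mean. For an atomic state $\psi$ with positive amplitudes on all sets
of size $j$, let $G(\psi)$ be $\binom Nj^{1/2}$ times the geometric mean of
these amplitudes. Then $G(D_j)=1$, and $\braket{D_j}{\psi}\ge G(\psi)$ by the
inequality of the arithmetic and geometric means. We choose
\begin{equation}
x_L=\frac1{p_ju_j},\qquad x_R=\frac1{q_ju_j},
\end{equation}
and claim that, for every $\psi$ positive on the sets of size $j-1$, the state
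$K_j\psi$ is positive and
\begin{equation}\label{gain}
G(K_j\psi)\ge a_jG(\psi).
\end{equation}

For the proof we drop the index $j$ and set $f=(1+X+W)^{-1}\ket{\psi;L}$. The
matrix $1+X+W$ is strictly diagonally dominant, its off-diagonal elements are
$-C_i$ on the links and zero elsewhere, and the links connect the sector.
Expanding its inverse in the off-diagonal part shows that $f$ is positive. We
may therefore divide each component of $(1+X+W)f=\ket{\psi;L}$ by the same
component of $f$, a device familiar from Markov processes\cite{dv}, and average
over the sector. There are $(N+1)pq$ links per state. With
$\ell=\ln[f(\sigma;L)/f(\sigma\cup\{i\};R)]$ we find
\begin{equation}\label{avg}
p\left\langle\frac{\psi(\sigma)}{f(\sigma;L)}\right\rangle_{\sigma}
=z-2(N+1)pq\,\big\langle C_i(\cosh\ell-1)\big\rangle_{\rm links},
\end{equation}
where $z=1+px_L+qx_R=1+2/u$. All atoms own equally many links, so
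$\langle1/C_i\rangle_{\rm links}\le1/C$. Writing
$\bar\ell=\langle\ell\rangle_{\rm links}$, we get from the Cauchy-Schwarz
inequality
\begin{equation}
2\langle C_i(\cosh\ell-1)\rangle_{\rm links}
\ge\langle C_i\ell^2\rangle_{\rm links}\ge C\bar\ell^{\,2}.
\end{equation}
Since $(N+1)pqC=1/u^2$, the right side of Eq.(\ref{avg}) is at most
$z-\bar\ell^{\,2}/u^2$. Let $\bar\psi$, $\bar f_L$ and $\bar f_R$ be the
geometric means of $\psi$ and of the two polarization components of $f$. The
left side is at least $p\bar\psi/\bar f_L$. States of the same polarization lie
on equally many links, so $\bar f_L/\bar f_R=e^{\bar\ell}$. Hence
\begin{equation}\label{geo}
\frac{p\bar\psi}{\bar f_R}
\le e^{\bar\ell}\left(z-\frac{\bar\ell^{\,2}}{u^2}\right)
\le z\exp\left(\bar\ell-\frac{\bar\ell^{\,2}}{zu^2}\right)\le ze^{zu^2/4}.
\end{equation}
The amplitudes of $K\psi$ are $(z-1)f(\sigma;R)/\sqrt{pq}$, and
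$\binom Nj/\binom N{j-1}=q/p$. Thus
$G(K\psi)/G(\psi)=(z-1)\bar f_R/(p\bar\psi)$. By Eq.(\ref{geo}) this is at
least $(1-1/z)e^{-zu^2/4}=a_j$, which proves Eq.(\ref{gain}).

The bound (\ref{Qbound}) follows from $\ln a_j^{-2}\le2u_j+u_j^2/2$. For
$j\le(N+1)/2$ we have $u_j^2\le2/(jC)$, which gives the logarithmic term. In
the same range $u_j$ decreases with $j$, so its sum is less than the
corresponding integral:
\begin{equation}
2\sum_{j=1}^ku_j\le4\sqrt{\frac{N+1}{C}}\arcsin\sqrt{\frac{k}{N+1}}
\le\pi\sqrt{\frac{2k}{C}} .
\end{equation}

Eq.(\ref{gain}) guarantees enough of the Dicke state, and the last photon
removes everything else. Let now $p=p_k\le\frac12$, $q=q_k$ and $d=d_k$. A beam
splitter sends the amplitude $\sqrt q$ of this photon to the cavity for
conversion and the amplitude $\sqrt p$ along a bypass. The converted $R$ light
and the bypassed $L$ light are merged in phase, which realizes the contraction
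\begin{equation}
Y\psi=\sqrt p\,\ket{\psi;L}+\sqrt q\,\ket{K_k\psi;R}.
\end{equation}
We then set $x_L=x_R=x$ and use the cavity as one arm of a balanced
interferometer. One output port applies
\begin{equation}\label{T}
T=\frac{1+S}{2}=\frac{x}{1+x+W}.
\end{equation}
By Eq.(\ref{gap}), $T\ket{d}=s\ket{d}$ and $\|T(1-\Pi)\|\le sr$, where
\begin{equation}
s=\frac{x}{1+x},\qquad r=\frac{1+x}{1+x+C_{\min}} .
\end{equation}
A round with $m$ passes through this filter is thus described by
\begin{equation}
B=T^mY=B^0+\Delta,\qquad B^0=s^m\ketbra{d}{d}Y,\qquad\|\Delta\|\le(sr)^m .
\end{equation}
The ideal operator $B^0$ leaves the atoms in $\ket{D_k}$ if the photon is $R$,
and in $\ket{D_{k-1}}$ if it is $L$. The latter is the proper starting point
for another round, so the feedback of Ref.\cite{hl} can be used.

To sum over the rounds, let the subscripts $L$ and $R$ denote polarization
components. We collect the heralded states of all rounds into one vector
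$O\psi=(B_R\psi,B_RB_L\psi,B_RB_L^2\psi,\dots)$, and define $O^0$ from $B^0$ in
the same way. Both maps are contractions, because $B$ and $B^0$ are. From
$O=(B_R,OB_L)$ we obtain
\begin{equation}
O-O^0=(\Delta_R,\,O\Delta_L)+\big(0,\,(O-O^0)B^0_L\big).
\end{equation}
The first term has norm at most $\|\Delta\|$, and
$\|B_L^0\|\le\sqrt p\le1/\sqrt2$. Therefore
\begin{equation}\label{delta}
\|O-O^0\|\le\delta\equiv(2+\sqrt2)(sr)^m .
\end{equation}
We apply these maps to $\psi=K_{k-1}\cdots K_1\ket{D_0}$, whose norm is at most
one, so that $P=\|O\psi\|^2$. Put $b=p+qa_k$ and $\tau=s^{2m}$. By
Eq.(\ref{gain}), $\bra{d}Y\ket{\psi}\ge b\sqrt Q/a_k$ and
$\bra{d}Y\ket{D_{k-1}}\ge b$. Summing the geometric series gives
\begin{equation}\label{P0}
P^0\equiv\|O^0\psi\|^2\ge\frac{Q}{a_k^2}\,\frac{q\tau b^2}{1-p\tau b^2}
\ge Q\,\frac{\tau}{2-\tau}.
\end{equation}
In the last step we used $b^{-2}\le p+qa_k^{-2}$, which holds by convexity.
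Together with $p\le q$ and $a_k\le1$ it implies
$(\tau^{-1}b^{-2}-p)/q\le(2\tau^{-1}-1)/a_k^2$.

Every entry of $O^0\psi$ is a multiple of $\ket{D_k}$. Hence $1-F$ is at most
the squared sine of the angle between $O\psi$ and $O^0\psi$, which is at most
$\delta^2/P^0$. Also $\sqrt P\ge\sqrt{P^0}-\delta$. Since $\tau/(2-\tau)$ is at
least $\tau/2$ and at least $\tau^2$, we arrive at
\begin{equation}\label{explicit}
1-F\le\epsilon\equiv\frac{24\,r^{2m}}{Q},\qquad
P\ge(1-\sqrt\epsilon)^2\,Q\,s^{4m},
\end{equation}
whenever $\epsilon<1$. To reach a prescribed $\epsilon$, take
\begin{equation}
m=\left\lceil\frac32\left(1+\frac1{C_{\min}}\right)
\ln\frac{24}{\epsilon Q}\right\rceil .
\end{equation}
At $x=2(1+C_{\min})$ the inequality $\ln(1/r)\ge1-r$ gives
$r^{2m}\le\epsilon Q/24$. We increase $x$ until equality holds. Then
\begin{equation}
\frac{\ln s}{\ln r}\le\frac{1+x+C_{\min}}{xC_{\min}}\le\frac{3}{2C_{\min}},
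\end{equation}
so that $s^{4m}\ge(\epsilon Q/24)^{3/C_{\min}}$. This completes the proof of
Eq.(\ref{main}).

We next show that little can be gained by more elaborate optics. Consider any
protocol in which the atoms start in $\ket{L}$ and their internal states change
only through Eq.(\ref{H}) and spontaneous decay, with $C_i\le C_{\max}$. The
cavity modes may be coupled to arbitrary sources of finitely many photons, and
to arbitrary memories, detectors and feedback. We require only that success be
declared in runs free of mirror loss and spontaneous emission. This is
automatic when every injected photon is recovered, as in Ref.\cite{hl} and
here. With the apparatus included in the state vector $\Psi$, such runs obey
\begin{equation}
\dot\Psi=\Big[-iH_I-iH_{\rm app}(t)-\tfrac12(\kappa_0n_c+\gamma n_e)\Big]\Psi ,
\end{equation}
the evolution being frozen once a run has ended. Here $n_c$ is the number of
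cavity photons, and $H_{\rm app}$ commutes with the atomic populations $n_L$,
$n_R$, $n_e$. Following the method of exponential weights\cite{ct}, we put
$\Phi=e^h\Psi$ with
\begin{equation}
h=\sum_{n=n_L+1}^N\alpha_n+\sum_{j=1}^{n_R}\beta_j,\qquad
\alpha_n,\beta_j\ge0 .
\end{equation}
Initially $h=0$ and $\|\Phi\|=1$. Differentiation gives
\begin{equation}
\frac{d}{dt}\|\Phi\|^2=\bra{\Phi}\Big[\sum_\lambda
\big(c_\lambda^\dag Z_\lambda+Z_\lambda^\dag c_\lambda\big)
-\kappa_0n_c-\gamma n_e\Big]\ket{\Phi},
\end{equation}
where $Z_L=2E_L\sinh\alpha_{n_L+1}$, $Z_R=2E_R\sinh\beta_{n_R+1}$ and
$E_\lambda=\sum_ig_i^*\ket{\lambda}_{ii}\bra{e}$. The operator $E_\lambda$ maps
each configuration to $n_e$ others, each of which is reached from
$n_\lambda+1$ configurations. Hence
$E_\lambda^\dag E_\lambda\le n_e(n_\lambda+1)\max_i|g_i|^2$. Using
$c^\dag Z+Z^\dag c\le\kappa_0c^\dag c+Z^\dag Z/\kappa_0$, we see that
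$\|\Phi\|$ cannot grow if
\begin{equation}\label{cond}
n\sinh^2\alpha_n+j\sinh^2\beta_j\le1/C_{\max}
\end{equation}
for all pairs $(n,j)=(n_L+1,n_R+1)$ that occur with $n_e\ge1$. The product $PF$
is at most the probability of ending without loss at $n_L=N-k$, $n_R=k$. Under
the condition (\ref{cond}) it is therefore at most
$\exp[-2\sum_{j\le k}(\alpha_{N+1-j}+\beta_j)]$.

If the photons are sent one at a time, only pairs with $n+j=N+1$ occur. At
fixed $\alpha_n+\beta_j=\theta$, the minimum of the left side of
Eq.(\ref{cond}) is $\frac12[(n^2+j^2+2nj\cosh2\theta)^{1/2}-n-j]$. This equals
$1/C_{\max}$ exactly when $\theta=\theta_j(C_{\max})$. We conclude that
\begin{equation}\label{upper}
PF\le\exp\Big[-2\sum_{j=1}^k\theta_j(C_{\max})\Big],
\end{equation}
so Eq.(\ref{equal}) is the exact optimum for equal couplings. For $k=1$ only
$\alpha_N$ and $\beta_1$ need be nonzero. Eq.(\ref{cond}) then holds for all
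pairs, and Eq.(\ref{upper}) is valid for any number of simultaneous photons.
In particular, the best probability of an exact Bell state of two equally
coupled atoms is
\begin{equation}\label{bell}
P_{\max}=\frac{2C^2}{\left[\sqrt{(C+1)(2C+1)}+\sqrt{3C+1}\right]^2}
=1-\sqrt{\frac6C}+O(C^{-1}).
\end{equation}
For general $k$ and simultaneous photons we may take $\alpha_n=0$ and
$\beta_j=\arsinh[(jC_{\max})^{-1/2}]$. As $k\to\infty$ this gives
$\ln(1/PF)\ge(4-o(1))\sqrt{k/C_{\max}}$, to be compared with the coefficient
$\pi\sqrt2\cong4.44$ in Eq.(\ref{Qbound}).

These bounds show how little the unknown couplings cost. Because
$\sinh\theta_j(C)\ge u_j$, we have
$\ln(1/Q)\le(2+o(1))\sum_j\theta_j(C)$ when either $C$ or $k$ grows. Apart from
the filter, the exponent is thus asymptotically no worse than the optimal one
for identical atoms with the harmonic mean cooperativity. For two atoms with
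$C_{\min}\ge1$, Eq.(\ref{main}) reads
\begin{equation}
1-P\le\sqrt{\frac6C}+2\sqrt\epsilon
+O\!\left(\frac{1+\ln(1/\epsilon)}{C_{\min}}\right),
\end{equation}
with the same first term as Eq.(\ref{bell}). For unequal couplings our upper
and lower bounds do not coincide, since one contains $C_{\max}$ and the other
$C$. Nor do we claim that the factor due to the filter is optimal.

Some idealizations remain. The photons are taken to be long, and they must be
stored between passes. Since the scattering matrix is continuous in frequency,
Eq.(\ref{explicit}) is approached as the bandwidth tends to zero at fixed $N$
and $m$. Dark counts, two-photon pulses, birefringence and levels outside the
$\Lambda$ system are ignored. Loss in the external optics, if it is balanced
between the paths and polarizations, leaves the fidelity bound intact. Indeed a
transmission $\eta$ per round multiplies both $\tau$ in Eq.(\ref{P0}) and
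$\delta^2$ by $\eta$. Likewise a combined source and detector efficiency
$\eta_d$ only multiplies $P$ by $\eta_d^k$.

For a concrete level scheme one may take the sublevels $m=\pm1$ of a ground
level of angular momentum 1, coupled to an isolated excited level of angular
momentum 0. Symmetry then makes the two transitions equally strong. Suppose
that the couplings of two such atoms differ by a factor of two, with $C_1=100$
and $C_2=400$, so that $C=160$ and $Q\cong0.82$. With $x=99$ we have $s=0.99$
and $r=\frac12$. Eq.(\ref{explicit}) with $m=10$ gives $1-F<3\times10^{-5}$ and
$P>0.54$. With cooperativities ten times larger and $x=999$, the same fidelity
is guaranteed with $P>0.89$. For ten atoms of which we know only that
$C_i\ge1000$, this last filter yields $\ket{D_5}$ with $1-F<3\times10^{-5}$ and
$P>0.74$.

Let us set these results beside earlier work. A dark state is insensitive to
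the atomic position when both transitions share one mode function. This was
exploited by Duan, Kuzmich and Kimble\cite{dkk}, and applied to Dicke states in
the adiabatic limit by Duan and Kimble\cite{dk}. Projection on the symmetric
subspace as a remedy for errors goes back to Barenco et al.\cite{barenco}, and
repeated passes of one photon have recently been used to entangle distant
spins\cite{liu}. What we add is a filter built on the gap (\ref{gap}), the
estimate (\ref{gain}) for arbitrary disorder at finite cooperativity, and the
upper bound (\ref{upper}). The closest precursor of that bound is the limit of
Goto et al.\cite{goto} on photon generation by one atom.

For two atoms, a static asymmetry can be cancelled by two heralds separated by
a spin flip\cite{sm,bk}, but the success probability is then at most $\frac12$.
Reflection gates\cite{dwk} tolerate unequal couplings and almost always
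succeed, but their error falls only as a power of $1/C$. Our scheme combines an
arbitrarily small error with a success probability that tends to one for a good
cavity, and it needs no rotation of the atoms.

For many atoms, cavity carving\cite{chen} has an infidelity of order $N/C$. Its
Grover version\cite{nagib} raises the success probability toward one and has a
heralded infidelity that scales as $C^{-2/3}$. Counterfactual
carving\cite{ramette}, which like our filter lets the unwanted components decay
exponentially, prepares $\ket{D_{N/2}}$ with infidelity
$e^{-{\rm const}\times C/N}$ and probability of order $N^{-1/2}$. All three
methods identify a Dicke state by its shift of the cavity resonance, which
presupposes equal couplings. In Ref.\cite{ramette} the unwanted and wanted
decay rates are in the ratio $1+O(C/N)$. In our filter this ratio approaches at
least $1+C_{\min}$, for any $N$ and any couplings. For $C=C_{\min}\ge N$ and
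$\epsilon=e^{-C}$, Eqs.(\ref{main}) and (\ref{Qbound}) bound $P$ from below by
an absolute constant. At fixed $C$ and $\epsilon$ they give
$P\ge e^{-O(\sqrt N)}$, whereas prolonging counterfactual carving costs a
factor exponential in $N$. The price is that we must recover $k$ photons, so
that large $k$ calls for very efficient optics.

We close with the motion of the atoms, which restricts the scheme of
Ref.\cite{hl} to the Lamb-Dicke regime. If the atoms barely move during a run,
their positions enter Eq.(\ref{S}) as parameters. Eq.(\ref{main}) then holds
for every motional state confined to positions that satisfy Eq.(\ref{known}).
The filter also works when the motion is fully quantized and the atoms cross
nodes of the field. Let $H_0$ be the motional Hamiltonian of the ground-state
atoms. We assume that it is the same for $\ket{L}$ and $\ket{R}$, and that it
has finitely many states below any given energy. Let $H_i$ be the motional
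Hamiltonian with atom $i$ excited, light shifts included, and let
$g_i({\bf r}_i)$ be bounded and nonzero almost everywhere. If the atoms start
in an eigenstate $\ket{\mu}$ of $H_0$ with energy $\omega_\mu$, the stationary
solution of Eq.(\ref{io}), with these Hamiltonians added, replaces $W$ in
Eq.(\ref{T}) by
\begin{equation}
\begin{split}
W_\mu&=\frac{2i}{\kappa_0}(H_0-\omega_\mu)+\sum_i\hat C_iV_i^\dag V_i,\\
\hat C_i&=\frac{2}{\kappa_0}\,g_i^*
\left[\frac\gamma2+i(H_i-\omega_\mu)\right]^{-1}g_i .
\end{split}
\end{equation}
The operator $W_\mu$ commutes with $\Pi$ and annihilates $\ket{d_j}\ket{\mu}$,
so the dark component suffers no recoil. Each $\hat C_i$ is bounded and has a
strictly positive Hermitian part. Thus
${\rm Re}\bra{\phi}W_\mu\ket{\phi}>0$ whenever $\Pi\phi=0$ and $\phi\ne0$. It
follows that $T/s=[1+W_\mu/(1+x)]^{-1}$ strictly reduces the norm of every such
vector. This operator is compact by the assumption on $H_0$, and a compact
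operator attains its norm. Hence $r_\mu=\|T(1-\Pi)\|/s<1$. The delays between
passes add phases to the motional sidebands, which changes neither $\Pi$ nor
the norm.

Now send a single $L$ photon directly through $m$ passes of the filter, with
the atoms in $\ket{D_0}\ket{\mu}$. An $R$ click leaves the vector
$s^m\sqrt{p_1q_1}\,\ket{D_1}\ket{\mu}$, up to an error of norm at most
$(sr_\mu)^m$. For a thermal mixture with weights $w_\mu$, the angle argument
that led to Eq.(\ref{explicit}) gives
\begin{equation}
1-F\le\frac{(N+1)^2}{N}\sum_\mu w_\mu r_\mu^{2m}.
\end{equation}
The right side tends to zero as $m\to\infty$ by dominated convergence, and
$P/s^{2m}$ tends to $N/(N+1)^2$. We have no uniform rate for this convergence.
It does show that the Bell state, and the state $\ket{D_1}$ of any number of
atoms, can be heralded with fidelity arbitrarily close to one at any
temperature.

\end{document}
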